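\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{result}[intro]{Result}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Definition}[intro]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\rk}{\operatorname{rk}}
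\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Conormal psi classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dastidar and Ross used psi classes to compute the degree of every monomial in the Chow ring of a matroid and to put its Poincar\'e pairing in triangular form. We extend their theory to the conormal Chow rings of Ardila, Denham, and Huh, and more generally to the Chow ring of any two loopless matroids on a common ground set. We obtain (1) an explicit formula for the degree of every monomial, (2) an orthogonal decomposition into tensor products of matroid Chow rings, and (3) an integral basis in which the Poincar\'e pairing is a signed permutation matrix. The last result sharpens the triangular form already for a single matroid.
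\end{abstract}

\maketitle

\section{Introduction}

Matroid psi classes, introduced by Dastidar and Ross \cite{DR}, convert self-intersections in the Chow ring of a matroid $\sM$ into computations on its minors. Each generator satisfies $D_F^2=D_F(-\psi_F^--\psi_F^+)$, and for flats $\emptyset=F_0\subsetneq\dots\subsetneq F_{k+1}=E$ one has
\begin{equation}\label{eq:DR}
\deg_\sM\Big(D_{F_1}\cdots D_{F_k}\prod_{i=0}^k(\psi_{F_i}^+)^{a_i}(\psi_{F_{i+1}}^-)^{b_i}\Big)=\prod_{i=0}^k\deg_{\sM[F_i,F_{i+1}]}\big(\psi_0^{a_i}\psi_\infty^{b_i}\big).
\end{equation}
The nonzero factors on the right are coefficients of reduced characteristic polynomials, so these identities determine every intersection number in $A^*(\sM)$.

To prove that $h$-vectors of broken circuit complexes are log-concave, Ardila, Denham, and Huh \cite{ADH} introduced a larger ring, the conormal Chow ring, which is built from the flats of $\sM$ and of its dual. The argument for \eqref{eq:DR} does not apply to this ring, because its nonzero monomials are cut out by a condition that does not split over the intervals of a chain. \emph{We show that psi classes in conormal Chow rings nevertheless satisfy a product formula, and we use them to determine all intersection numbers, the additive structure, and the Poincar\'e pairing of these rings.}

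\subsection{Summary of results}

Let $\sM$ and $\sN$ be loopless matroids on a nonempty set $E$, and put $n=\rk(\sM)+\rk(\sN)-2$. A \emph{biflat} $v=F_v|G_v$ consists of a flat of $\sM$ and a flat of $\sN$ whose union is $E$. Biflats are ordered by inclusion in the first entry and reverse inclusion in the second, with minimum $\hat0=\emptyset|E$ and maximum $\hat1=E|\emptyset$. The Chow ring $A^*(\sM,\sN)$ has a generator $D_v$ for every other biflat, a distinguished divisor class $\delta$, and a degree map on $A^n(\sM,\sN)$; see Subsection~\ref{sec:basics}. The conormal Chow ring is the case $\sN=\sM^\perp$. If $\sN$ has rank one, then $A^*(\sM,\sN)=A^*(\sM)$, and Results B, C, and D below specialize to the corresponding results of \cite{DR}.

\begin{Definition}[Definition~\ref{def:psi}]
For a biflat $v$ and any $e\in E$, set
\[
\psi_v^-=\sum_{u:\,e\in F_u}D_u-\sum_{u\geq v}D_u\qquad\text{and}\qquad\psi_v^+=\sum_{u:\,e\notin F_u}D_u-\sum_{u\leq v}D_u.
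\]
\end{Definition}

\begin{result}[Proposition~\ref{prop:self}]
Every generator satisfies $D_v^2=D_v(-\psi_v^--\psi_v^+)$.
\end{result}

To biflats $u<v$ and integers $a,b\geq0$ we attach an integer $\langle a,b\rangle_{u,v}$ (Definition~\ref{def:local}). It is an explicit polynomial in the coefficients of the reduced characteristic polynomials of the minors of $\sM$ and $\sN$ lying between $u$ and $v$. Our first main result generalizes \eqref{eq:DR}.

\begin{result}[Theorem~\ref{thm:product}]
If $\hat0=v_0<\dots<v_{\ell+1}=\hat1$ are biflats and $a_j,b_j,c\geq0$ satisfy $c+\ell+\sum_j(a_j+b_j)=n$, then
\[
\deg\Big(\delta^cD_{v_1}\cdots D_{v_\ell}\prod_{j=0}^\ell(\psi_{v_j}^+)^{a_j}(\psi_{v_{j+1}}^-)^{b_j}\Big)=\prod_{j=0}^\ell\langle a_j,b_j\rangle_{v_j,v_{j+1}}.
\]
\end{result}

Together, Results B and C give every coefficient of the volume polynomial.

\begin{result}[Corollary~\ref{cor:volume}]
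For such a chain and positive integers $d_1,\dots,d_\ell$ with sum $n$,
\[
\deg\big(D_{v_1}^{d_1}\cdots D_{v_\ell}^{d_\ell}\big)=(-1)^{n-\ell}\sum\ \prod_{j=1}^\ell\binom{d_j-1}{a_j}\prod_{j=0}^\ell\langle a_j,b_j\rangle_{v_j,v_{j+1}},
\]
where the sum is over $a_j,b_j\geq0$ with $a_0=b_\ell=0$ and $b_{j-1}+a_j=d_j-1$.
\end{result}

Call a chain $\cS=(F_1|G_1<\dots<F_k|G_k)$ a \emph{strict biflag} if
\begin{equation}\label{eq:strict}
\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{k+1}=E\quad\text{and}\quad E=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_{k+1}=\emptyset.
\end{equation}
We allow $k=0$ and write $|\cS|=k$. Our second main result describes the whole ring in terms of minors.

\begin{result}[Theorem~\ref{thm:decomposition}]
There is a decomposition over $\Z$, indexed by strict biflags,
\[
A^*(\sM,\sN)=\bigoplus_\cS D_{F_1|G_1}\cdots D_{F_k|G_k}\cdot\bigotimes_{i=0}^k\Big(A^*(\sM[F_i,F_{i+1}])\otimes A^*(\sN[G_{i+1},G_i])\Big).
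\]
The summands are mutually orthogonal, and the Poincar\'e pairing on each is $(-1)^k$ times the tensor product of the Poincar\'e pairings of the minors.
\end{result}

This gives the Hilbert series of $A^*(\sM,\sN)$ and shows that it is $\gamma$-positive. It also gives the hard Lefschetz theorem and the Hodge--Riemann relations for ample classes pulled back from $A^*(\sM)\otimes A^*(\sN)$. Finally, we put the pairing in the simplest possible form.

\begin{result}[Theorems~\ref{thm:dual} and~\ref{thm:selfdual}, Corollary~\ref{cor:duality}]
The rings $A^*(\sM)$ and $A^*(\sM,\sN)$ each have a pair of mutually dual $\Z$-bases given by closed formulas in psi classes. Each also has a single homogeneous $\Z$-basis whose Gram matrix is a signed permutation matrix. All of these bases are permuted by automorphisms of $\sM$, respectively of $(\sM,\sN)$.
\end{result}

\subsection{Related work}

For one matroid, the degrees of $\psi_0^a\psi_\infty^b$ are due to Huh and Katz \cite{HK} and the volume polynomial is due to Eur \cite{Eur}. Definition A and Result B are direct adaptations of \cite{DR}. Triangular forms of the Poincar\'e pairing appear in \cite{BES,DR,PP,Larson}. For realizable matroids, explicit dual bases can also be extracted from Li's decomposition of the motive of a wonderful compactification \cite{Li}.

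For $\sN=\sM^\perp$, Ardila, Denham, and Huh \cite{ADH,ADH2} computed the pushforwards of the powers of $\delta$ to $\sM$, and hence their degrees against classes from $A^*(\sM)$. A different approach to those numbers is given in \cite{BEST}, and Briand, Kayser, and Weigert \cite{BKW} recently computed a family of conormal degrees that gives the polar degrees of a matroid. We know of no earlier formula for the degree of an arbitrary monomial, nor of a basis or a formula for the Hilbert series of a general conormal Chow ring. For two Boolean matroids the Hilbert series was found by Ardila \cite{Ardila}. That the pairing is perfect is known: see \cite{ADH} over $\R$ and the general theory of \cite{AP} over $\Z$. Unlike the formula of Huh and Katz, our formula for $\langle a,b\rangle_{u,v}$ involves cancellation.

Our main tool, Theorem~\ref{thm:push}, is modeled on the residue formula for quotients by a circle action \cite{Kalkman} and on Brion's pushforward of piecewise polynomials \cite{Brion}. Result E has the shape of the decomposition theorem for semismall maps \cite{dCM}, which Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} adapted to the deletion of an element from a matroid. Our proofs are elementary and do not invoke these results.

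\subsection{Outline of the paper}

Section~\ref{sec:matroid} reviews matroid psi classes and proves Result F for one matroid. Section~\ref{sec:conormal} proves a residue formula for the pushforward from $A^*(\sM,\sN)$ to $A^*(\sM)\otimes A^*(\sN)$ and derives the remaining results from it.

\section{Matroid Chow rings and psi classes}\label{sec:matroid}

\subsection{Matroid Chow rings}

Let $\sM$ be a loopless matroid of rank $r+1$ on $E$, and let $\cL^*$ be its set of nonempty proper flats. For flats $F\subsetneq G$, write $\sM[F,G]=(\sM|_G)/F$. A \emph{flag} is a chain $\F=(F_1\subsetneq\dots\subsetneq F_k)$ in $\cL^*$. It is \emph{complete} if $k=r$, and we always put $F_0=\emptyset$ and $F_{k+1}=E$. Define
\[
P(\sM)=\frac{\Z[X_F\mid F\in\cL^*]}{\langle X_FX_G\mid F,G\text{ incomparable}\rangle},\qquad
\J_\sM=\Big\langle\sum_{F\ni e}X_F-\sum_{F\ni f}X_F\;\Big|\;e,f\in E\Big\rangle.
\]
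The Chow ring is $A^*(\sM)=P(\sM)/\J_\sM$, and $D_F$ is the class of $X_F$. We write $X_\F$ and $D_\F$ for the products over a flag. The Chow ring vanishes above degree $r$, and there is an isomorphism $\deg:A^r(\sM)\to\Z$ with $\deg(D_\F)=1$ for every complete flag \cite[Section~5]{AHK}. Degree maps are extended by zero to the other graded pieces, and multiplicatively to tensor products.

\subsection{Psi classes on matroids}

Following \cite{DR}, for a flat $F$ and $e\in E$ let
\begin{equation}\label{eq:matroidpsi}
\psi_F^-=\sum_{H\ni e}D_H-\sum_{H\supseteq F}D_H,\qquad\psi_F^+=\sum_{H\not\ni e}D_H-\sum_{H\subseteq F}D_H,
\end{equation}
with $H$ ranging over $\cL^*$. These classes do not depend on $e$. Put $\psi_0=\psi_\emptyset^+$ and $\psi_\infty=\psi_E^-$. If the reduced characteristic polynomial of $\sM$ is $\sum_a(-1)^a\mu^a(\sM)\lambda^{r-a}$, then by \cite{HK} and \cite[Proposition~9.5]{AHK},
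\begin{equation}\label{eq:HK}
\deg(\psi_0^a\psi_\infty^{r-a})=\mu^a(\sM).
\end{equation}
In particular $\deg(\psi_\infty^r)=1$. We need the following standard form of \eqref{eq:DR}; compare \cite{BHMPW,DR}.

\begin{lemma}\label{lem:star}
For a flag $\F$, let $A_\F=\bigotimes_{i=0}^kA^*(\sM[F_i,F_{i+1}])$. There is an isomorphism
\[
P(\sM)/(\operatorname{Ann}(X_\F)+\J_\sM)\cong A_\F
\]
sending $X_H$, for $F_i\subsetneq H\subsetneq F_{i+1}$, to $D_{H\setminus F_i}$ in the $i$th factor. The induced map $\phi_\F:A^*(\sM)\to A_\F$ satisfies $\deg(D_\F\gamma)=\deg(\phi_\F\gamma)$. It sends $\psi_H^-$ for $F_i\subsetneq H\subseteq F_{i+1}$, and $\psi_H^+$ for $F_i\subseteq H\subsetneq F_{i+1}$, to $\psi_{H\setminus F_i}^\pm$ in the $i$th factor. Moreover, $\phi_\F(D_{F_i})=\phi_\F(-\psi_{F_i}^--\psi_{F_i}^+)$.
\end{lemma}

\begin{proof}
The annihilator is generated by the $X_H$ with $H$ incomparable to some $F_i$. Modulo these, the generators of $\J_\sM$ with $e,f\in F_{i+1}\setminus F_i$ are the linear relations of the $i$th minor. The remaining relations are generated by $k$ that compare consecutive blocks, and these eliminate $X_{F_1},\dots,X_{F_k}$. This gives the isomorphism. Both sides of the degree identity factor through $A_\F$, and they agree on products of complete flags of the minors. For the psi classes, take $e\in F_{i+1}\setminus F_i$ in \eqref{eq:matroidpsi}; the terms outside the open interval $(F_i,F_{i+1})$ vanish or cancel. Lastly, $D_F+\psi_F^-+\psi_F^+$ is the sum of the $D_H$ with $H$ incomparable to $F$.
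\end{proof}

\subsection{Psi classes and dual bases}

For a flag $\F$, put $c_i=\rk(F_i)-\rk(F_{i-1})$. Let $I(\sM)$ be the set of pairs $(\F,a)$, with $a=(a_1,\dots,a_{k+1})$ a sequence of nonnegative integers, such that the numbers
\[
\hat a_i=c_i-2-a_i\quad(1\leq i\leq k),\qquad\hat a_{k+1}=c_{k+1}-1-a_{k+1}
\]
are also nonnegative. Feichtner and Yuzvinsky \cite[Corollary~1]{FY} proved that the monomials $\psi_\infty^{a_{k+1}}\prod_{i\le k} D_{F_i}^{a_i+1}$ form a $\Z$-basis of $A^*(\sM)$. We use only that $A^*(\sM)$ is free of rank $|I(\sM)|$. For $\alpha=(\F,a)\in I(\sM)$, define
\[
B_\alpha=\psi_\infty^{a_{k+1}}\prod_{i=1}^kD_{F_i}(\psi_{F_i}^-)^{a_i},\qquad
B_\alpha^\vee=\psi_\infty^{\hat a_{k+1}}\prod_{i=1}^k\Big(-D_{F_i}\sum_{j=0}^{\hat a_i}(\psi_{F_i}^-)^{\hat a_i-j}(-\psi_{F_i}^+)^j\Big).
\]

\begin{theorem}\label{thm:dual}
The families $(B_\alpha)$ and $(B_\alpha^\vee)$ are $\Z$-bases of $A^*(\sM)$, and $\deg(B_\alpha B_\beta^\vee)$ equals $1$ if $\alpha=\beta$ and $0$ otherwise.
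\end{theorem}

\begin{proof}
Let $\alpha=(\F,a)$ and $\beta=(\G,b)$. We compute the degree by induction on the rank. If both flags are empty, the claim is $\deg(\psi_\infty^r)=1$. If $F_1$ and $G_1$ are incomparable, the product is zero. Otherwise, let $F\neq E$ be the smaller of the two, let $c=\rk(F)$, and put $x=\psi_\infty\otimes1$ and $y=1\otimes\psi_0$ in $A^*(\sM|_F)\otimes A^*(\sM/F)$. By Lemma~\ref{lem:star}, we may remove one factor $D_F$ and apply $\phi_F$ to the rest. All factors indexed by flats strictly containing $F$ land in $1\otimes A^*(\sM/F)$.

If $F_1\neq G_1$, the resulting class has degree at most $c-2$ in the first tensor factor, whose top degree is $c-1$. Its degree is therefore zero. If $F_1=G_1$, the resulting class is
\[
x^{a_1}(x+y)\sum_{j=0}^{\hat b_1}x^{\hat b_1-j}(-y)^j\cdot(1\otimes B_{\alpha'}B_{\beta'}^\vee)=x^{a_1}\big(x^{\hat b_1+1}-(-y)^{\hat b_1+1}\big)(1\otimes B_{\alpha'}B_{\beta'}^\vee),
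\]
where $\alpha',\beta'\in I(\sM/F)$ are obtained by dropping the first flat and exponent. Since $a_1\leq c-2$, the coefficient of $x^{c-1}$ is $B_{\alpha'}B_{\beta'}^\vee$ if $a_1=b_1$ and zero otherwise. This completes the induction.

Both families have $|I(\sM)|$ members, and their pairing matrix has determinant one. Their coordinate matrices in a $\Z$-basis thus have determinant $\pm1$.
\end{proof}

A further change of basis lets us use one basis on both sides of the pairing.

\begin{theorem}\label{thm:selfdual}
The ring $A^*(\sM)$ has a homogeneous $\Z$-basis, compatible with isomorphisms of matroids, whose Gram matrix is a signed permutation matrix.
\end{theorem}

\begin{proof}
Call $(\F,a)$ \emph{balanced} if $a=\hat a$, and \emph{low} if $a<\hat a$ lexicographically. Suppose that each of $\alpha$ and $\beta$ is low or balanced. We claim that $\deg(B_\alpha B_\beta)=0$ unless $\alpha=\beta$ is balanced, in which case it is $(-1)^k$. If both flags are empty, this holds because $a_1,b_1\leq r/2$. Otherwise the preceding proof reduces us to $F_1=G_1$ and to the coefficient of $x^{c-1}$ in $-(x+y)x^{a_1+b_1}$. As $a_1,b_1\leq(c-2)/2$, this coefficient is zero unless both inequalities are equalities. In that case it is $-1$, and $\alpha',\beta'$ are again low or balanced. The claim follows by induction.

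The \emph{type} of $(\F,a)$ is the pair of sequences $(c_i),(a_i)$. Fix a total order on all types, and write $\beta\prec\alpha$ if $\beta$ has smaller type. Let $g_{\alpha\beta}=\deg(B_\alpha^\vee B_\beta^\vee)$. If $\alpha\neq\beta$ have the same type, their flags contain distinct flats of equal rank, so $g_{\alpha\beta}=0$. For low $\alpha$, set
\[
C_\alpha=B_\alpha^\vee-\lfloor g_{\alpha\alpha}/2\rfloor B_\alpha-\sum_{\beta\text{ low},\ \beta\prec\alpha}g_{\alpha\beta}B_\beta.
\]
This is homogeneous, since $g_{\alpha\beta}\neq0$ forces $B_\beta$ and $B_\alpha^\vee$ to lie in the same graded piece. By the claim and Theorem~\ref{thm:dual}, the balanced elements $B_\alpha$ and the low pairs $\{B_\alpha,C_\alpha\}$ are mutually orthogonal, and in each pair
\[
\deg(B_\alpha^2)=0,\qquad\deg(B_\alpha C_\alpha)=1,\qquad\deg(C_\alpha^2)\in\{0,1\}.
\]
When $\deg(C_\alpha^2)=1$, replace $B_\alpha$ by $C_\alpha-B_\alpha$, which is orthogonal to $C_\alpha$ and pairs with itself to $-1$. The involution $a\mapsto\hat a$ shows that we have $|I(\sM)|$ elements. Their Gram matrix is a signed permutation matrix, so they form a basis. No step of the construction depends on a labeling of $E$.
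\end{proof}

\section{Conormal psi classes}\label{sec:conormal}

Throughout this section, $\sM$ and $\sN$ are loopless matroids on $E$ of ranks $r+1$ and $\bar r+1$, and $n=r+\bar r$. Variables and classes belonging to $\sN$ carry a bar.

\subsection{Conormal basics}\label{sec:basics}

\subsubsection{Chow rings}

Let $\cB$ be the poset of biflats and $\cB^*=\cB\setminus\{\hat0,\hat1\}$. A \emph{biflag} is a chain $v_1<\dots<v_\ell$ in $\cB^*$ with $\bigcup_j(F_{v_j}\cap G_{v_j})\neq E$. With $v_0=\hat0$ and $v_{\ell+1}=\hat1$, this condition is equivalent to
\begin{equation}\label{eq:gap}
F_{v_j}\cup G_{v_{j+1}}\neq E\quad\text{for some }0\leq j\leq\ell.
\end{equation}
Indeed, an element $e$ lies outside the union exactly when $e\notin G_{v_{j+1}}$ for the last $j$ with $e\notin F_{v_j}$.

Let $R$ be the quotient of $\Z[X_v\mid v\in\cB^*]$ by the monomials whose support is not a biflag. Let $P=P(\sM)\otimes P(\sN)$, and let $\J\subseteq P$ be the ideal generated by $\J_\sM$ and $\J_\sN$. We regard $R$ as a $P$-algebra through
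\[
\pi^*(X_F)=\sum_{v:\,F_v=F}X_v,\qquad\pi^*(\bar X_G)=\sum_{v:\,G_v=G}X_v.
\]
The \emph{Chow ring of the pair} is $A^*(\sM,\sN)=R/\J R$, and $D_v$ is the class of $X_v$. For $\sN=\sM^\perp$ this is the integral form of the ring in \cite{ADH}. We have added the variable $X_{E|E}$ for convenience; it is zero in $R$. The sums $\sum_{e\in F_v}D_v$ and $\sum_{e\in G_v}D_v$ do not depend on $e\in E$. Since $F_v\cup G_v=E$, neither does
\[
\delta=\sum_{v:\,e\in F_v\cap G_v}D_v.
\]

We now fix $e\in E$. Replacing $D$ by $X$ in the defining formulas then lifts $\delta$ and all psi classes to linear forms in the variables, which we denote by the same symbols.

\subsubsection{Zigzags and staircases}

A \emph{horizontal step} is a pair of biflats $F|G<F'|G$, and a \emph{vertical step} is a pair $F|G<F|G'$. A \emph{zigzag} from $u$ to $v$ is a chain $u=w_0<\dots<w_m=v$ in $\cB$ whose steps are alternately horizontal and vertical, starting with either kind. Its \emph{corners} are $w_1,\dots,w_{m-1}$. A corner is \emph{outer} if it is entered horizontally and \emph{inner} otherwise. A biflat \emph{lies on} the zigzag if it belongs to one of the intervals $[w_{j-1},w_j]$.

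A \emph{staircase} is a zigzag from $\hat0$ to $\hat1$. It must begin horizontally and end vertically, so it has the form
\[
F_0|G_0<F_1|G_0<F_1|G_1<F_2|G_1<\dots<F_{k+1}|G_k<F_{k+1}|G_{k+1},
\]
with flats as in \eqref{eq:strict}. Taking inner corners is thus a bijection from staircases to strict biflags, and we identify the two.

\subsubsection{Lattice paths}

Let $\sigma$ be a pair of complete flags
\[
\emptyset=H_0\subsetneq\dots\subsetneq H_{r+1}=E\ \text{ in }\sM,\qquad E=K_0\supsetneq\dots\supsetneq K_{\bar r+1}=\emptyset\ \text{ in }\sN.
\]
Let $P_\sigma$ be the polynomial ring in the $n$ variables $X_{H_i},\bar X_{K_j}$, and let $Y_\sigma$ be their product. For $f\in P$, we obtain $f|_\sigma\in P_\sigma$ by setting the other variables to zero. These restrictions determine $f$. From \eqref{eq:matroidpsi}, we may define in $P_\sigma$
\begin{equation}\label{eq:labels}
z_i=-\psi_{H_i}^-=\psi_{H_{i-1}}^+\quad(1\le i\le r+1),\qquad y_j=\bar\psi_{K_{j-1}}^-=-\bar\psi_{K_j}^+\quad(1\le j\le\bar r+1),
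\end{equation}
and then $X_{H_i}=z_i-z_{i+1}$ and $\bar X_{K_j}=y_j-y_{j+1}$.

Identify $(i,j)$ with $H_i|K_j$, and let $\Lambda$ be the set of points $(i,j)$ that are biflats. It is closed under increasing $i$ and decreasing $j$. A \emph{path over $\sigma$} runs within $\Lambda$ from $(0,0)$ to $(r+1,\bar r+1)$ by steps $(1,0)$ and $(0,1)$. A \emph{cut path} is defined in the same way, but has exactly one diagonal step $(1,1)$. A cut path whose interior points form a biflag is a \emph{complete biflag over $\sigma$}. By \eqref{eq:gap}, a cut path with diagonal step $(i-1,j-1)\to(i,j)$ is a complete biflag if and only if $(i-1,j)\notin\Lambda$. A complete biflag $\tau$ has $n$ interior points and determines $\sigma$. We write $X_\tau$ for the product of the corresponding variables.

Let $s$ be a new variable of degree one. In a path, give the step entering column $i$ the label $z_i$, and the step entering row $j$ the label $y_j-s$. In a cut path whose diagonal step enters $(i,j)$, use the same labels with $s=y_j-z_i$, so that the two labels of that step agree. The \emph{weight} of an interior point is its incoming label minus its outgoing label. For a path or cut path $\omega$ and a polynomial $p$ in the $X_v$, define $p|_\omega$ by substituting for $X_v$ its weight if $v$ is a point of $\omega$, and zero otherwise.

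\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item Every biflag is contained in a complete biflag.
\item The number of complete biflags over $\sigma$ equals the number of strict biflags whose flats belong to $\sigma$.
\item For a complete biflag $\tau$ over $\sigma$, the map $p\mapsto p|_\tau$ is a homomorphism $R\to P_\sigma$ with $(\pi^*f)|_\tau=f|_\sigma$ and $X_\tau|_\tau\neq0$. If $p\in R$ has $p|_\tau=0$ for all $\tau$, then $p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\sigma$ containing the flats of the biflag. By \eqref{eq:gap}, the rectangle spanned by some two consecutive members contains a point $(i-1,j)\notin\Lambda$. Choose one with $i-j$ maximal. The bottom and right sides of the rectangle lie in $\Lambda$, so $(i-1,j-1)$ and $(i,j)$ are in the rectangle, and by maximality they lie in $\Lambda$. Join these two points diagonally. Join all other consecutive points of the enlarged chain by moving first right and then up, which stays in $\Lambda$.

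(2) The strict biflags in question correspond, through their staircases, to the paths over $\sigma$. Deleting a corner of a path gives a cut path. Every cut path arises exactly once by deleting an outer corner, namely $(i,j-1)$. It arises once by deleting an inner corner if $(i-1,j)\in\Lambda$, and never otherwise. The number of complete biflags is therefore the total number of outer corners of all paths minus the total number of inner corners. Each path contributes one to this difference.

(3) The map is defined on $R$ because subsets of biflags are biflags. The weights in column $i$ sum to $z_i-z_{i+1}$ and those in row $j$ sum to $y_j-y_{j+1}$, so $(\pi^*f)|_\tau=f|_\sigma$. Hence $\Z[X_v\mid v\in\tau]\to P_\sigma$ is a graded surjection between polynomial rings in $n$ variables, and so it is an isomorphism. The remaining assertions follow from this and (1).
\end{proof}

\subsection{A pushforward formula}

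For a strict biflag $\cS$ as in \eqref{eq:strict}, put
\[
X_\cS=\prod_{i=1}^kX_{F_i|G_i}\qquad\text{and}\qquad Y_\cS=\prod_{i=1}^kX_{F_i}\bar X_{G_i}.
\]
Define a ring homomorphism $\ev_\cS:\Z[X_v\mid v\in\cB^*]\to P[s]$ according to the position of $v=F|G$ relative to the staircase of $\cS$:
\[
\ev_\cS(X_{F|G})=\begin{cases}
s-\psi_F^--\bar\psi_G^-&\text{at an outer corner},\\
-s-\psi_F^+-\bar\psi_G^+&\text{at an inner corner},\\
X_F&\text{strictly inside a horizontal step},\\
\bar X_G&\text{strictly inside a vertical step},\\
0&\text{off the staircase}.
\end{cases}
\]
Let $\epsilon_\cS$ be the product of $\ev_\cS(X_v)$ over the $2k+1$ corners. Its leading term in $s$ is $(-1)^ks^{2k+1}$, so it is invertible as a Laurent series in $s^{-1}$. We write $\Res$ for the coefficient of $s^{-1}$ in such a series.

\begin{theorem}\label{thm:push}
The formula
\begin{equation}\label{eq:push}
\pi_*(p)=\sum_{\cS\text{ strict}}\Res\frac{Y_\cS\,\ev_\cS(p)}{\epsilon_\cS}
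\end{equation}
defines a graded $P$-linear map $\pi_*:R\to P$. For every pair of complete flags $\sigma$,
\begin{equation}\label{eq:local}
\pi_*(p)|_\sigma=Y_\sigma\sum_\tau\frac{p|_\tau}{X_\tau|_\tau},
\end{equation}
where $\tau$ ranges over the complete biflags over $\sigma$.
\end{theorem}

\begin{proof}
Let $p$ be any polynomial in the $X_v$, and restrict \eqref{eq:push} to $\sigma$. Only the $\cS$ whose flats belong to $\sigma$ survive, and these correspond to the paths $\omega$ over $\sigma$. By \eqref{eq:labels}, $\ev_\cS(p)|_\sigma=p|_\omega$. The interior points of $\omega$ that are not corners have as their weights exactly the variables of $P_\sigma$ missing from $Y_\cS$, each once. Writing $W_\omega$ for the product of all weights of $\omega$, we obtain
\[
\pi_*(p)|_\sigma=Y_\sigma\sum_\omega\Res\frac{p|_\omega}{W_\omega}.
\]

Each quotient is a rational function of $s$ over the fraction field of $P_\sigma$, and $\Res$ is the sum of its residues at the finite poles. A corner formed by the steps entering column $i$ and row $j$ has weight $s-(y_j-z_i)$ if it is outer, and the negative of this if it is inner. The elements $y_j-z_i$ are pairwise distinct, so the poles are at most simple and are indexed by corners. If deleting a corner gives the cut path $\tau$, the residue there is $\pm p|_\tau/W_\tau$, with the positive sign for an outer corner.

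As in the proof of Lemma~\ref{lem:paths}(2), each cut path occurs once with the positive sign, and it occurs once with the negative sign unless it is a complete biflag. This proves \eqref{eq:local}. By Lemma~\ref{lem:paths}(3), Equation~\eqref{eq:local} shows that $\pi_*$ is well defined on $R$, graded, and $P$-linear.
\end{proof}

Being $P$-linear, $\pi_*$ descends to a map $A^*(\sM,\sN)\to A^*(\sM)\otimes A^*(\sN)$, and we set $\deg(\gamma)=\deg(\pi_*\gamma)$. By \eqref{eq:local}, $\pi_*(X_\tau)=Y_\sigma$ for each complete biflag $\tau$ over $\sigma$. Thus the monomial of every complete biflag has degree one, as in \cite{ADH}. This normalization determines the degree map, since Theorem~\ref{thm:decomposition} will show that $A^n(\sM,\sN)\cong\Z$.

\subsection{Conormal psi classes}

\begin{definition}\label{def:psi}
For $v\in\cB$, define classes in $A^1(\sM,\sN)$ by
\[
\psi_v^-=\sum_{u:\,e\in F_u}D_u-\sum_{u\geq v}D_u,\qquad\psi_v^+=\sum_{u:\,e\notin F_u}D_u-\sum_{u\leq v}D_u,
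\]
with $u$ ranging over $\cB^*$. They do not depend on $e$.
\end{definition}

\begin{proposition}\label{prop:self}
For $v\in\cB^*$, we have $D_v^2=D_v(-\psi_v^--\psi_v^+)$.
\end{proposition}

\begin{proof}
The class $D_v+\psi_v^-+\psi_v^+$ is the sum of the $D_u$ with $u$ incomparable to $v$, so it is annihilated by $D_v$.
\end{proof}

We next define the numbers that replace the factors in \eqref{eq:DR}.

\begin{definition}\label{def:local}
To each step, attach a matroid $\sK$ and two inhomogeneous elements $\xi,\eta\in A^*(\sK)$:
\[
(\sK,\xi,\eta)=\begin{cases}
(\sM[F,F'],\ \psi_0,\ \psi_\infty)&\text{for a horizontal step }F|G<F'|G,\\
(\sN[G',G],\ \psi_\infty-1,\ \psi_0+1)&\text{for a vertical step }F|G<F|G'.
\end{cases}
\]
For biflats $u<v$ and integers $a,b\geq0$, define
\[
\langle a,b\rangle_{u,v}=\sum_{\text{zigzags from }u\text{ to }v}\deg\bigg(\frac{\xi_1^a\,\eta_m^b}{\prod_{i=1}^{m-1}(-\eta_i-\xi_{i+1})}\bigg).
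\]
Here the zigzag has $m$ steps, with data $(\sK_i,\xi_i,\eta_i)$, and the degree is taken in $\bigotimes_iA^*(\sK_i)$.
\end{definition}

Because the steps alternate, each factor of the denominator has constant term $\pm1$ and is invertible. Expanding the quotient and applying \eqref{eq:HK} expresses each summand as an integer combination of products $\prod_i\mu^{p_i}(\sK_i)$.

\begin{theorem}\label{thm:product}
Let $\hat0=v_0<\dots<v_{\ell+1}=\hat1$ be biflats, and let $a_j,b_j,c$ be nonnegative integers with $c+\ell+\sum_{j=0}^\ell(a_j+b_j)=n$. Then
\[
\deg\Big(\delta^cD_{v_1}\cdots D_{v_\ell}\prod_{j=0}^\ell(\psi_{v_j}^+)^{a_j}(\psi_{v_{j+1}}^-)^{b_j}\Big)=\prod_{j=0}^\ell\langle a_j,b_j\rangle_{v_j,v_{j+1}}.
\]
\end{theorem}

\begin{proof}
We first evaluate $\delta$ and the psi classes on a path $\omega$. By \eqref{eq:labels}, the step at which $e$ enters the first flat has label $0$, and the later step at which $e$ leaves the second flat has label $-s$. The weights between these steps telescope to give $\delta|_\omega=s$. Likewise, if $v$ is a point of $\omega$, then $\psi_v^+|_\omega$ is the label of the step leaving $v$, and $\psi_v^-|_\omega$ is minus the label of the step entering $v$.

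Now apply \eqref{eq:push} to the class in the statement. A staircase $\cS$ contributes only if every $v_j$ lies on it, and its term contains the factor $Y_\cS\prod_{j=1}^\ell\ev_\cS(X_{v_j})$. In the presence of this factor, we may replace $\ev_\cS(\delta)$ by $s$, and for $v=F|G$ among the $v_j$ we may replace
\begin{align*}
\ev_\cS(\psi_v^+)&\quad\text{by}\quad\psi_F^+\ \text{ or }\ \bar\psi_G^--s,&&\text{as $\cS$ leaves $v$ horizontally or vertically,}\\
\ev_\cS(\psi_v^-)&\quad\text{by}\quad\psi_F^-\ \text{ or }\ \bar\psi_G^++s,&&\text{as $\cS$ enters $v$ horizontally or vertically.}
\end{align*}
Indeed, on any $\sigma$ where the factor is nonzero, $\cS$ gives a path through all the $v_j$, and the previous paragraph applies.

Pass to $A^*(\sM)\otimes A^*(\sN)$. The series attached to $\cS$ is homogeneous of degree $n-1$, so its coefficient of $s^{-1}$ is its component of Chow degree $n$. We may therefore set $s=1$ and apply $\deg$.

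Cutting $\cS$ at the $v_j$ gives a zigzag from $v_j$ to $v_{j+1}$ for each $j$, and every tuple of such zigzags arises from exactly one staircase. If $v_j$ is a corner of $\cS$, then $\ev_\cS(X_{v_j})$ cancels a factor of $\epsilon_\cS$. Otherwise it is a single variable. These variables together with $Y_\cS$ give $D_\F\bar D_\G$, where the intervals of the flags $\F$ and $\G$ are the horizontal and vertical steps of the zigzags. Apply Lemma~\ref{lem:star} to $\F$ and $\G$. The replacement for $\psi_{v_j}^+$ becomes the element $\xi$ of the first step of the $j$th zigzag, and the replacement for $\psi_{v_{j+1}}^-$ becomes the element $\eta$ of its last step. The remaining factors of $\epsilon_\cS$ become the elements $-\eta_i-\xi_{i+1}$ at the corners of the zigzags. The term of $\cS$ is thus a product of one summand from each $\langle a_j,b_j\rangle_{v_j,v_{j+1}}$. Summing over $\cS$ proves the theorem.
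\end{proof}

If $\sN$ has rank one, then $\delta=\psi_{\hat1}^-=\psi_\infty$ and $\psi_{F|E}^\pm=\psi_F^\pm$, and each interval has a unique zigzag. For $v_j=F_j|E$, the factors with $j<\ell$ are those of \eqref{eq:DR}. The last factor is $\deg_{\sM/F_\ell}(\psi_0^{a_\ell}/(1-\psi_\infty))$, so the case $c=0$ recovers \eqref{eq:DR}.

\subsection{Volume polynomials}

The volume polynomial of $A^*(\sM,\sN)$ is $\deg((\sum_vt_vD_v)^n)$. A monomial in the $D_v$ vanishes unless its support is a chain, so the case $c=0$ of the next result determines this polynomial.

\begin{corollary}\label{cor:volume}
Let $\hat0=v_0<\dots<v_{\ell+1}=\hat1$ be biflats, and let $d_1,\dots,d_\ell>0$ and $c\geq0$ have sum $n$. Then
\[
\deg\big(\delta^cD_{v_1}^{d_1}\cdots D_{v_\ell}^{d_\ell}\big)=(-1)^{n-c-\ell}\sum\ \prod_{j=1}^\ell\binom{d_j-1}{a_j}\prod_{j=0}^\ell\langle a_j,b_j\rangle_{v_j,v_{j+1}},
\]
where the sum is over $a_j,b_j\geq0$ with $a_0=b_\ell=0$ and $b_{j-1}+a_j=d_j-1$ for $1\leq j\leq\ell$.
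\end{corollary}

\begin{proof}
By Proposition~\ref{prop:self}, $D_{v_j}^{d_j}=D_{v_j}(-\psi_{v_j}^--\psi_{v_j}^+)^{d_j-1}$. Expand these powers and apply Theorem~\ref{thm:product}.
\end{proof}

\begin{example}\label{ex:K4}
Let $\sM$ be the graphic matroid of $K_4$ and $\sN=\sM^\perp$, so that $n=4$. There are four nonempty strict biflags, each consisting of one biflat $v=F|G$ with $F$ a triangle and $G$ its complement. In $\langle0,0\rangle_{\hat0,\hat1}$, the staircase through $E|E$ contributes $\binom42=6$. The staircase through $v$ has minors of ranks $2,1,1,2$ and contributes $-1$. Hence $\deg(\delta^4)=2$, which is the beta invariant of $\sM$, in agreement with \cite{ADH}. Similarly, $\langle0,b\rangle_{\hat0,v}=1$ for all $b$, while $\langle a,0\rangle_{v,\hat1}$ is $1$ for $a=0$ and $0$ otherwise. Thus $\deg(\delta^{4-d}D_v^d)=(-1)^{d-1}$ for $1\leq d\leq4$.
\end{example}

\subsection{Poincar\'e duality}

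We begin by showing that the monomials of strict biflags are orthogonal before any linear relations are imposed.

\begin{lemma}\label{lem:orthogonal}
Let $\cS$ and $\cT$ be strict biflags. Then $\pi_*(X_\cS p)$ is divisible by $Y_\cS$ for every $p\in R$, and
\[
\pi_*(X_\cS X_\cT)=\begin{cases}(-1)^{|\cS|}Y_\cS&\text{if }\cS=\cT,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The monomials supported on pairs of flags form a $\Z$-basis of $P$. A flag that avoids a given proper nonempty flat extends to a complete flag that avoids it, because every rank-two interval of flats has at least two middle elements. By \eqref{eq:local}, $\pi_*(X_\cS p)$ vanishes on every $\sigma$ that misses a flat of $\cS$. Hence each of its monomials is divisible by $Y_\cS$.

Each monomial of $\pi_*(X_\cS X_\cT)$ therefore has degree $|\cS|+|\cT|$ and is divisible by both $Y_\cS$ and $Y_\cT$, which have degrees $2|\cS|$ and $2|\cT|$. This is possible only if $Y_\cS=Y_\cT$, that is, if $\cS=\cT$. It remains to find the coefficient of $Y_\cS$ in $\pi_*(X_\cS^2)$.

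Suppose that a staircase contributes to this coefficient in \eqref{eq:push}. Then it uses only the flats $F_i,G_j$ of $\cS$. Every $F_i|G_i$ with $1\le i\le k$ must lie on it, and must be a corner, since otherwise the term is divisible by the square of a variable. The first step must then end at $F_1|G_0$ and the second at $F_1|G_1$. Continuing in this way, the staircase is that of $\cS$. Its term is
\[
Y_\cS\Res\frac{\prod_{i=1}^k(-s-\psi_{F_i}^+-\bar\psi_{G_i}^+)}{\prod_{i=0}^k(s-\psi_{F_{i+1}}^--\bar\psi_{G_i}^-)}=(-1)^kY_\cS.\qedhere
\]
\end{proof}

Let $D_\cS$ be the class of $X_\cS$, and put
\[
A_\cS=\bigotimes_{i=0}^k\Big(A^*(\sM[F_i,F_{i+1}])\otimes A^*(\sN[G_{i+1},G_i])\Big).
\]
By Lemma~\ref{lem:star}, $A_\cS\cong P/(\operatorname{Ann}(Y_\cS)+\J)$. Its top degree is $n-2|\cS|$.

\begin{theorem}\label{thm:decomposition}
Multiplication by the classes $D_\cS$ induces an isomorphism of modules over $A^*(\sM)\otimes A^*(\sN)$,
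\[
\bigoplus_{\cS\text{ strict}}A_\cS\xrightarrow{\ \sim\ }A^*(\sM,\sN),
\]
which raises degrees in $A_\cS$ by $|\cS|$. The images of distinct summands are orthogonal, and for $\gamma,\gamma'\in A_\cS$,
\[
\deg(D_\cS\gamma\cdot D_\cS\gamma')=(-1)^{|\cS|}\deg(\gamma\gamma').
\]
\end{theorem}

\begin{proof}
We first show that the $X_\cS$ generate $R$ over $P$. Given $p\in R$, use Lemma~\ref{lem:orthogonal} to choose $f_\cS\in P$ with $Y_\cS f_\cS=(-1)^{|\cS|}\pi_*(X_\cS p)$. By the same lemma, the element $q=p-\sum_\cS f_\cS X_\cS$ satisfies $\pi_*(X_\cS q)=0$ for all $\cS$.

Fix $\sigma$. Consider the space of vectors $(g_\tau)$, indexed by the complete biflags over $\sigma$, with entries in the fraction field of $P_\sigma$. It carries the nondegenerate bilinear form
\[
(g,h)\longmapsto Y_\sigma\sum_\tau\frac{g_\tau h_\tau}{X_\tau|_\tau}.
\]
By \eqref{eq:local} and Lemma~\ref{lem:orthogonal}, the vectors $(X_\cS|_\tau)_\tau$, for $\cS$ with flats in $\sigma$, are pairwise orthogonal and have nonzero squares. By Lemma~\ref{lem:paths}(2), they form a basis. The vector $(q|_\tau)_\tau$ is orthogonal to all of them, so it is zero. As $\sigma$ was arbitrary, Lemma~\ref{lem:paths}(3) gives $q=0$.

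Next, suppose that $\sum_\cT f_\cT X_\cT=0$. Multiplying by $X_\cS$ and applying $\pi_*$ gives $f_\cS Y_\cS=0$ for each $\cS$. Conversely, if $fY_\cS=0$, then $f|_\sigma=0$ whenever $\sigma$ contains the flats of $\cS$. Then $(fX_\cS)|_\tau=0$ for every $\tau$, so $fX_\cS=0$. We have proved that
\[
R\cong\bigoplus_\cS P/\operatorname{Ann}(Y_\cS)
\]
as $P$-modules. Tensoring with $P/\J$ gives the asserted isomorphism. The statements about the pairing follow from Lemmas~\ref{lem:orthogonal} and~\ref{lem:star}.
\end{proof}

\begin{corollary}\label{cor:duality}
Let $\cS$ range over the strict biflags, and let $\alpha$ range over the choices of an index $\alpha(\sK)\in I(\sK)$ for each of the $2|\cS|+2$ minors $\sK$ in $A_\cS$. Then
\[
D_\cS\bigotimes_\sK B_{\alpha(\sK)}\qquad\text{and}\qquad(-1)^{|\cS|}D_\cS\bigotimes_\sK B^\vee_{\alpha(\sK)}
\]
are dual $\Z$-bases of $A^*(\sM,\sN)$. There is also a homogeneous $\Z$-basis whose Gram matrix is a signed permutation matrix. All three bases are permuted by the common automorphisms of $\sM$ and $\sN$.
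\end{corollary}

\begin{proof}
In each summand of Theorem~\ref{thm:decomposition}, take tensor products of the bases from Theorem~\ref{thm:dual} or Theorem~\ref{thm:selfdual}. An automorphism permutes the strict biflags and induces isomorphisms between their minors.
\end{proof}

We close with two further consequences. A polynomial is \emph{$\gamma$-positive of degree $n$} if it is a nonnegative combination of the polynomials $t^i(1+t)^{n-2i}$. A class in $A^1(\sM)_\R$ is \emph{ample} if it equals $\sum_Fc(F)D_F$ for a strictly submodular function $c$ on subsets of $E$ with $c(\emptyset)=c(E)=0$.

\begin{corollary}\label{cor:hilbert}
\begin{enumerate}
\item The Hilbert series of $A^*(\sM,\sN)$ is
\[
\sum_{\cS\text{ strict}}t^{|\cS|}\prod_{i=0}^{|\cS|}\Hilb\big(A^*(\sM[F_i,F_{i+1}]),t\big)\,\Hilb\big(A^*(\sN[G_{i+1},G_i]),t\big),
\]
and it is $\gamma$-positive of degree $n$.
\item Let $L$ be the sum of the pullbacks of ample classes of $\sM$ and $\sN$. For $q\leq n/2$, multiplication by $L^{n-2q}$ is an isomorphism $A^q(\sM,\sN)_\R\to A^{n-q}(\sM,\sN)_\R$, and $(-1)^q\deg(L^{n-2q}\gamma^2)>0$ for every nonzero $\gamma\in A^q(\sM,\sN)_\R$ with $L^{n-2q+1}\gamma=0$.
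\end{enumerate}
\end{corollary}

\begin{proof}
The formula in (1) follows from Theorem~\ref{thm:decomposition}. The Hilbert series of the Chow ring of a matroid of rank $m+1$ is $\gamma$-positive of degree $m$ \cite{FMSV}, so each summand is $\gamma$-positive of degree $n$.

For (2), subtract a modular function from each submodular function so that it vanishes on the flats of $\cS$. This does not change its class, and it shows that $L$ acts on $A_\cS$ as a sum of ample classes of the factors. Both properties hold for ample classes of matroids \cite{AHK} and are preserved by tensor products, so they hold on $A_\cS$ with top degree $n-2|\cS|$. The degree shift by $|\cS|$ and the sign $(-1)^{|\cS|}$ turn them into the stated properties on the summand $D_\cS A_\cS$. The summands are orthogonal and stable under $L$, which proves (2).
\end{proof}

\begin{example}
The conormal Chow ring of Example~\ref{ex:K4} has Hilbert series
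\[
(1+8t+t^2)^2+4t(1+t)^2=1+20t+74t^2+20t^3+t^4.
\]
For two Boolean matroids on three elements, there are $12$ strict biflags of size one and $6$ of size two. The Hilbert series is
\[
(1+4t+t^2)^2+12t(1+t)^2+6t^2=1+20t+48t^2+20t^3+t^4,
\]
which is the $h$-polynomial of the four-dimensional bipermutahedron \cite{Ardila}.
\end{example}

\begin{thebibliography}{BHMPW22}

\bibitem[AHK18]{AHK} K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. 188 (2018).

\bibitem[AP21]{AP} O.~Amini and M.~Piquerez, \emph{Homology of tropical fans}, arXiv:2105.01504.

\bibitem[Ard22]{Ardila} F.~Ardila, \emph{The bipermutahedron}, Comb. Theory 2 (2022).

\bibitem[ADH23a]{ADH} F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. 36 (2023).

\bibitem[ADH23b]{ADH2} F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian combinatorics of matroids}, Algebr. Comb. 6 (2023).

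\bibitem[BES19]{BES} S.~Backman, C.~Eur, and C.~Simpson, \emph{Simplicial generation of Chow rings of matroids}, arXiv:1905.07114.

\bibitem[BEST23]{BEST} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem[BHMPW22]{BHMPW} T.~Braden, J.~Huh, J.~Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. 409 (2022).

\bibitem[BKW26]{BKW} C.~Briand, L.~Kayser, and J.~Weigert, \emph{Polar degrees of matroids}, arXiv:2606.26281.

\bibitem[Bri96]{Brion} M.~Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. 36 (1996).

\bibitem[DR21]{DR} J.~Dastidar and D.~Ross, \emph{Matroid psi classes}, arXiv:2102.08425.

\bibitem[dCM02]{dCM} M.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

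\bibitem[Eur20]{Eur} C.~Eur, \emph{Divisors on matroids and their volumes}, J. Combin. Theory Ser. A 169 (2020).

\bibitem[FY04]{FY} E.~M.~Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. 155 (2004).

\bibitem[FMSV24]{FMSV} L.~Ferroni, J.~Matherne, M.~Stevens, and L.~Vecchi, \emph{Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology}, Adv. Math. 449 (2024).

\bibitem[HK12]{HK} J.~Huh and E.~Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. 354 (2012).

\bibitem[Kal95]{Kalkman} J.~Kalkman, \emph{Cohomology rings of symplectic quotients}, J. Reine Angew. Math. 458 (1995).

\bibitem[Lar24]{Larson} M.~Larson, \emph{Straightening laws for Chow rings of matroids}, arXiv:2402.03444.

\bibitem[Li09]{Li} L.~Li, \emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful compactifications}, Michigan Math. J. 58 (2009).

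\bibitem[PP23]{PP} R.~Pagaria and G.~M.~Pezzoli, \emph{Hodge theory for polymatroids}, Int. Math. Res. Not. (2023).

\end{thebibliography}

\end{document}
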